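\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teich}{\mathcal{T}}
\DeclareMathOperator{\el}{EL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Many minimal surfaces]{Many minimal surfaces in a product of three hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any product of three closed hyperbolic surfaces of genus $g$ has homotopy classes containing arbitrarily many stable minimal surfaces of genus $g$. The generalized Labourie conjecture therefore fails even if uniqueness is weakened to a bound in terms of the genus and the group.
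\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$ and let $M=X_1\times\dots\times X_r$ be a product of closed oriented hyperbolic surfaces of the same genus. Call a homotopy class of maps $S\to M$ \emph{diagonal} if each coordinate is homotopic to an orientation-preserving diffeomorphism. Every diagonal class contains a surface of least area \cite{SY79}. When $r=2$ the class contains no other minimal surface \cite{Schoen}, but when $r=3$ it may \cite{Markovic}. We show that a third factor removes any bound on their number.

\begin{thm}\label{thm:main}
If $r\geq 3$, there is a constant $C=C(M)$ such that for every large enough $A$, some diagonal class in $M$ contains at least $C^{-1}(\log A)^{2g-2}$ distinct embedded stable minimal surfaces of area at most $A$.
\end{thm}

Both the genus and the manifold $M$ are fixed in this statement. Only the homotopy class varies. The theorem carries over to other targets.

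\begin{cor}\label{cor:maximal}
Let $G$ be the identity component of the isometry group of an irreducible Hermitian symmetric space of non-compact type and rank at least $3$. For every $g\geq 2$ and every $N$, some maximal representation $\pi_1(S)\to G$ has at least $N$ stable equivariant minimal surfaces.
\end{cor}

\subsection*{Motivation}

Labourie showed that Hitchin and maximal representations admit equivariant minimal surfaces, and conjectured uniqueness in the Hitchin case \cite{Labourie}. The generalized conjecture includes maximal representations \cite{Li}, and diagonal classes are the case $G=\mathrm{PSL}(2,\RR)^r$. Uniqueness would identify each of these spaces of representations with a space of holomorphic data over Teichm\"uller space. It holds in rank $2$ \cite{Schoen,Labourie2,CTT}.

Markovi\'c disproved the generalized conjecture for $\mathrm{PSL}(2,\RR)^3$ in large genus \cite{Markovic}. Markovi\'c, Sagman and Smillie extended this to every genus \cite{MSS}. Sagman and Smillie then disproved the original conjecture in genus at least $3$ \cite{SS}; see also \cite{DDKP}. The last two counterexamples produce an unstable minimal surface, which must differ from the one of least area. They leave open how badly uniqueness fails:

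\begin{quote}
\emph{Is the number of minimal surfaces of a Hitchin or maximal representation bounded in terms of $g$ and $G$?}
\end{quote}

A positive answer would make the map from minimal surfaces to representations resemble a finite branched covering. To our knowledge the question was open in every case where uniqueness fails. Our results answer it in the negative, in every genus. For maximal representations they give a dichotomy: there is one minimal surface in rank $2$, and no bound in any higher rank. They do not cover Hitchin representations into simple groups such as $\mathrm{PSL}(n,\RR)$, and we do not know the answer there.

\subsection*{Sketch of proof}

Minimal surfaces correspond to critical points of the energy on Teichm\"uller space. If the coordinates of a diagonal class involve high powers of Dehn twists, the energy is close to a multiple of a sum of extremal lengths. So we look for a sum of three extremal lengths with many local minima.

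The method comes from Fortier Bourque and Rafi \cite{FBR}, who made the extremal length of a multicurve rise and then fall along a Teichm\"uller geodesic. They join flat pieces by a thin neck, prove that extremal length tends to the sum of the contributions of the pieces, and play a horizontal curve against a vertical one. We join $g-1$ square pillowcases at their corners by $2g-2$ necks. Let $\beta_1$ and $\beta_2$ be the sums of their horizontal and vertical curves. By the convergence theorem of \cite{FBR}, the function $\el(\beta_1)+\el(\beta_2)$ holds every pillowcase close to the square shape.

This leading term does not see the necks, so we estimate the next one. A neck of modulus $y$ and twist $x$ adds $e^{-\pi y}H$, where $H$ is positive and is larger for integer $x$ than for half-integer $x$. We then add $\eps\el(\gamma)$, where $\gamma$ crosses every neck and $\eps$ is tiny. This contributes roughly $\eps(y+x^2/y)$ per neck. The two terms balance when $y$ is near $T=\frac1\pi\log\frac1\eps$. At that modulus the oscillation in $x$ has size $\eps$, while one more twist costs only about $\eps|x|/T$. Each neck can therefore be trapped in about $T$ different positions, independently of the others.

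\subsection*{Related results}

The approximation of energy by extremal length is due to Wolf \cite{Wolf} and Minsky \cite{Minsky}. Its use for minimal surfaces in products goes back to \cite{Markovic,MSS}. Fortier Bourque \cite{FB} found a curve whose extremal length is periodic and non-constant along a horocycle. The oscillation used here is of the same kind, but we need its size in a degenerating family. Our model for a neck is the quadratic differential of Seiberg and Witten \cite{SW} on their curve of marginal stability, and we prove what we need about it directly. In quasi-Fuchsian $3$--manifolds, Huang and Wang \cite{HW} constructed large numbers of minimal surfaces by a different method.

\subsection*{Organization}

Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:wells} reduces Theorem \ref{thm:main} to a statement about extremal length. Section \ref{sec:necks} analyzes a thin neck, and Section \ref{sec:examples} builds the examples.

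\section{Preliminaries}\label{sec:prelim}

We write $\teich(S)$ for Teichm\"uller space, $d$ for the Teichm\"uller distance and $i$ for geometric intersection number. Suprema over $\delta$ range over all essential simple closed curves. The letter $C$ denotes a constant that may change from line to line.

\subsection*{Extremal length}

A \emph{multicurve} $\lambda=\sum w_l\lambda_l$ is a weighted sum of disjoint, homotopically distinct, essential simple closed curves. On each $Z\in\teich(S)$ there is a unique holomorphic quadratic differential $q_\lambda$ whose regular horizontal trajectories sweep out cylinders of height $w_l$ homotopic to $\lambda_l$. The extremal length $\el(\lambda,Z)$ is its area. We use the following standard facts \cite{Strebel,GM}.

\begin{itemize}
\item Every curve $\delta$ satisfies $\int_\delta|\im\sqrt{q_\lambda}|\geq i(\delta,\lambda)$, with equality if $\delta$ is a closed geodesic for $|q_\lambda|$.
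\item If $U_l$ are disjoint annuli homotopic to $\lambda_l$, and $F_l$ is a Lipschitz function on $U_l$ equal to $0$ on one boundary component and $1$ on the other, then $\el(\lambda,Z)\leq\sum w_l^2\int_{U_l}|\nabla F_l|^2$.
\item We have $\el(\lambda,Z')\leq e^{2d(Z,Z')}\el(\lambda,Z)$ and
\begin{equation}\label{eq:sup}
\el(\lambda,Z)=\sup_\delta \frac{i(\lambda,\delta)^2}{\el(\delta,Z)}.
\end{equation}
\end{itemize}

The function $\el(\lambda,\cdot)$ is $C^1$. By Gardiner's formula \cite{Gardiner}, its derivative in the direction of a Beltrami differential $\mu$ is $2\re\int_Z\mu\,q_\lambda$.

\subsection*{Pinching}

Cut $S$ along a multicurve and let $Y$ be a union of punctured Riemann surfaces marked by the pieces. A sequence $Z_n\in\teich(S)$ \emph{converges conformally} to $Y$ if the members of an exhaustion of $Y$ embed in $Z_n$, compatibly with the markings, by quasiconformal maps whose dilatations tend to $1$.

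\begin{thm}[{\cite[Section 4]{FBR}}]\label{thm:FBR}
If $Z_n$ converges conformally to $Y$ and $\lambda$ is a multicurve on $Y$, then $\el(\lambda,Z_n)$ tends to the sum, over the components $Y'$ of $Y$, of $\el(\lambda\cap Y',Y')$.
\end{thm}

\subsection*{Energy}

Let $f$ be an orientation-preserving diffeomorphism from $S$ to a hyperbolic surface, and let $\ell_f(\delta)$ be the length of the geodesic homotopic to $f(\delta)$. For $Z\in\teich(S)$, let $E(Z,f)$ be the least energy $\frac12\int_Z|dh|^2$ of a map $h$ homotopic to $f$. This is continuous in $Z$. It is attained by a unique harmonic map, which is a diffeomorphism \cite{Sampson,SY78}. Minsky \cite[Proposition 3.1 and Theorem 7.2]{Minsky} proved that
\begin{equation}\label{eq:minsky}
L(Z,f)^2\leq 2E(Z,f)\leq L(Z,f)^2+C,\qquad L(Z,f)=\sup_\delta\frac{\ell_f(\delta)}{\sqrt{\el(\delta,Z)}},
\end{equation}
where $C$ depends only on $g$.

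Let $f'$ be obtained by precomposing $f$ with $k_l\geq0$ left Dehn twists about each of the disjoint curves $\lambda_l$. This is an earthquake, so the classical length estimate for earthquakes (see for example \cite{BS}) gives
\begin{equation}\label{eq:twist}
\Big|\ell_{f'}(\delta)-\sum_l k_l\,\ell_f(\lambda_l)\,i(\lambda_l,\delta)\Big|\leq\ell_f(\delta).
\end{equation}

\section{Wells}\label{sec:wells}

In this section we pass from minimal surfaces to extremal length. The first step is standard.

\begin{lem}\label{lem:minimal}
Let $(f_1,\dots,f_r)$ represent a diagonal class. Each local minimum of $\mathcal E(Z)=\sum_m E(Z,f_m)$ gives an embedded stable minimal surface of area $\mathcal E(Z)$ in this class. Distinct local minima give distinct surfaces.
\end{lem}

\begin{proof}
At a local minimum $Z$, the harmonic map $h:Z\to M$ is conformal \cite{SY79}. It is an embedding because its first coordinate is a diffeomorphism. Its image is thus a minimal surface of area $\mathcal E(Z)$. An embedding $C^1$--close to $h$ induces a conformal structure $Z'$ close to $Z$. Its area equals its energy on $Z'$, which is at least $\mathcal E(Z')\geq\mathcal E(Z)$. Hence $h$ is stable.

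Suppose that two such maps $h$ and $h'$ have the same image. Then $h^{-1}\circ h'$ is conformal. It is also homotopic to the identity, as one sees from the first coordinates. So $Z=Z'$.
\end{proof}

\begin{lem}\label{lem:approx}
Fix $f:S\to X$ as above, a point $Z_0\in\teich(S)$, and disjoint, homotopically distinct curves $\lambda_l$. There is a constant $C$ with the following property. For all $n\geq1$ and all $\lambda=\sum w_l\lambda_l$ with $0\leq w_l\leq1$, there is an orientation-preserving diffeomorphism $f':S\to X$ such that
$$
\Big|\frac{2}{n^2}E(Z,f')-\el(\lambda,Z)\Big|\leq\frac Cn\,e^{2d(Z,Z_0)}\qquad\text{for all }Z\in\teich(S).
$$
\end{lem}

\begin{proof}
Twist $k_l=\lfloor nw_l/\ell_f(\lambda_l)\rfloor$ times about $\lambda_l$. The collar lemma gives $i(\lambda_l,\delta)\leq C\ell_f(\delta)$, so \eqref{eq:twist} yields
$$
|\ell_{f'}(\delta)-n\,i(\lambda,\delta)|\leq C\ell_f(\delta)\leq C\sqrt{\el(\delta,Z_0)}\leq Ce^{d(Z,Z_0)}\sqrt{\el(\delta,Z)}.
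$$
By \eqref{eq:sup}, the numbers $L(Z,f')$ and $n\sqrt{\el(\lambda,Z)}$ differ by at most $Ce^{d(Z,Z_0)}$. Since $\el(\lambda,Z)\leq Ce^{2d(Z,Z_0)}$, their squares differ by at most $Cne^{2d(Z,Z_0)}$. Now apply \eqref{eq:minsky}.
\end{proof}

We need local minima that survive a perturbation of known size.

\begin{defn}
A \emph{well of depth $\Delta>0$} for a continuous function $\Phi$ on $\teich(S)$ is a compact set $B$ such that $\min_{\partial B}\Phi\geq\min_B\Phi+\Delta$.
\end{defn}

A continuous function that differs from $\Phi$ by less than $\Delta/2$ on $B$ has a local minimum in the interior of $B$. The remaining sections prove the following.

\begin{thm}\label{thm:wells}
There are multicurves $\beta_1,\beta_2,\gamma$ with unit weights, a point $Z_0\in\teich(S)$ and constants $b,\Delta,C>0$ such that for every large $T$, the function
$$
\Phi_T=\el(\beta_1,\cdot)+\el(\beta_2,\cdot)+e^{-\pi T}\el(\gamma,\cdot)
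$$
has $\lfloor bT\rfloor^{2g-2}$ wells of depth $\Delta e^{-\pi T}$ with disjoint interiors. On these wells, $\Phi_T\leq C$ and $e^{2d(\cdot,Z_0)}\leq CT$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:wells}]
Let $n=e^{2\pi T}$. Apply Lemma \ref{lem:approx} to $X_1$, $X_2$ and $X_3$ with the multicurves $\beta_1$, $\beta_2$ and $e^{-\pi T/2}\gamma$, and to any other factor with $\lambda=0$. We obtain a diagonal class whose energy satisfies
$$
|2n^{-2}\mathcal E-\Phi_T|\leq CTe^{-2\pi T}
$$
on all the wells. For large $T$ this is less than half their depth. So $\mathcal E$ has a local minimum inside each well, with value at most $Ce^{4\pi T}$. Choose $T$ so that this bound equals $A$ and apply Lemma \ref{lem:minimal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maximal}]
Let $r$ be the rank. The symmetric space contains a totally geodesic product of $r$ hyperbolic planes of equal curvature, equivariant for a homomorphism $\mathrm{SL}(2,\RR)^r\to G$. Lift the $r$ Fuchsian representations of a diagonal class to $\mathrm{SL}(2,\RR)$ and compose with this homomorphism. The result is maximal \cite{BIW}. The nearest point projection to the product is equivariant and $1$--Lipschitz, so the least equivariant energy in the symmetric space is a constant multiple of $\mathcal E$. The local minima found above therefore give distinct stable minimal surfaces, as in Lemma \ref{lem:minimal}.
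\end{proof}

\section{Extremal length in a thin neck}\label{sec:necks}

For $\zeta=x+iy$ with $y>0$, the \emph{neck} with parameter $\zeta$ is the cylinder
$$
N_\zeta=\{u\in\CC:0\leq\im u\leq y\}/\ZZ.
$$
Suppose that $N_\zeta$ is conformally embedded in $Z$. We can replace it by $N_{\zeta'}$, attached and marked by the real-linear map that fixes $1$ and sends $\zeta$ to $\zeta'$. This makes $Z$ a function of $\zeta$. Write $q_\lambda=\varphi(u)\,du^2$ on the neck and let $a(\lambda)$ be the mean of $\varphi$ over a horizontal circle. By Cauchy's theorem, it does not depend on the circle.

\begin{lem}\label{lem:derivative}
We have $\partial_x\el(\lambda,Z)=-\im a(\lambda)$ and $\partial_y\el(\lambda,Z)=-\re a(\lambda)$.
\end{lem}

\begin{proof}
The map from $N_\zeta$ to $N_{\zeta+w}$ is $u\mapsto u+w(u-\bar u)/(2iy)$. Its Beltrami coefficient is $iw/(2y)+O(|w|^2)$. The integral of $\varphi$ over the neck is $y\,a(\lambda)$, so Gardiner's formula gives the derivative $\re(iw\,a(\lambda))$.
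\end{proof}

We will determine $a(\lambda)$ from a model on the infinite cylinder $\CC/\ZZ$. Say that a holomorphic function $\psi$ on a cylinder has \emph{real periods} if $\int\sqrt\psi\,dv$ is real along every path that begins and ends at zeros of $\psi$ and avoids them in between.

\begin{lem}\label{lem:model}
Suppose that $\psi(v)=c+2\kappa\cos2\pi v$ has real periods on $\CC/\ZZ$, where $\kappa\neq0$. If $\kappa$ is real, then $c=2|\kappa|$. Otherwise $0<\re c<2|\kappa|$.
\end{lem}

\begin{proof}
Put $\xi=\cos2\pi v$ and $\xi_0=-c/(2\kappa)$. If $\xi_0=\pm1$, then $\psi$ equals $2c\sin^2\pi v$ or $2c\cos^2\pi v$. Integrating once around the real circle from the zero shows that $\sqrt c$ is real. Thus $\kappa$ is real and $c=2|\kappa|$. It remains to prove that if $\xi_0\neq\pm1$, then $\kappa$ is not real and $0<\re c<2|\kappa|$.

We have
$$
\psi(v)\,dv^2=\frac{\kappa}{2\pi^2}\,\frac{\xi-\xi_0}{1-\xi^2}\,d\xi^2.
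$$
A path from $\xi_0$ to $1$ or $-1$ lifts to a path joining the two zeros of $\psi$, with twice the integral. So the square root of the right-hand side has real integral along every such path.

Suppose that $\xi_0$ is real. The points $-1$, $1$, $\xi_0$ bound two adjacent intervals. The integrals from $\xi_0$ to $\pm1$, along paths indented if necessary, determine those over the two intervals by sums and differences. The latter are therefore real. They are also non-zero with imaginary ratio, because $(\xi-\xi_0)/(1-\xi^2)$ has opposite signs on the two intervals. This is a contradiction.

After complex conjugation we may now assume that $\im\xi_0>0$. Let $\theta_-$ and $\theta_+$ be the angles at $-1$ and $1$ of the triangle with vertices $-1,1,\xi_0$. On the segment $\xi=\xi_0+t(1-\xi_0)$, the differential is a positive multiple of
$$
\frac{\kappa(1-\xi_0)^2}{1+\xi}\,dt^2,\qquad\text{with }0<\arg(1+\xi)<\theta_-.
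$$
Its square root takes values in an open convex sector, which then contains the integral. Since the integral is real,
$$
\arg\kappa\equiv2\theta_++\theta_-'\pmod{2\pi}\qquad\text{for some }\theta_-'\in(0,\theta_-).
$$
On the segment from $\xi_0$ to $-1$, the differential is a positive multiple of $-\kappa(1+\xi_0)^2(1-\xi)^{-1}dt^2$, with $-\theta_+<\arg(1-\xi)<0$. In the same way,
$$
\arg\kappa\equiv\pi-2\theta_--\theta_+'\pmod{2\pi}\qquad\text{for some }\theta_+'\in(0,\theta_+).
$$
The number $2\theta_-+2\theta_++\theta_-'+\theta_+'$ lies in $(0,3\pi)$ and is congruent to $\pi$, so it equals $\pi$. Hence $\theta_-+\theta_+<\pi/2$, and we may take
$$
\arg\kappa=2\theta_++\theta_-'=\pi-2\theta_--\theta_+'\in(0,\pi).
$$
In particular $\kappa$ is not real. The triangle is obtuse at $\xi_0$, so $|\xi_0|<1$ and $|c|<2|\kappa|$. Finally, $\arg c=\arg\kappa+\arg\xi_0-\pi$ and $\theta_-<\arg\xi_0<\pi-\theta_+$. The two expressions for $\arg\kappa$ give
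$$
-\tfrac\pi2<-\theta_--\theta_+'<\arg c<\theta_++\theta_-'<\tfrac\pi2,
$$
so that $\re c>0$.
\end{proof}

The model governs every multicurve that avoids the neck. Write $A_R=\{|\im v|\leq R\}/\ZZ$.

\begin{thm}\label{thm:neck}
Let $\alpha$ be an essential simple closed curve disjoint from a multicurve $\beta$ and not homotopic to any of its components. Let $Z_n\in\teich(S)$ contain $A_{R_n}$ conformally with core curve $\alpha$, where $R_n\to\infty$. Suppose that a positive multiple of $q_\beta$ equals $\psi_n(v)\,dv^2$ on $A_{R_n}$ and that
$$
\psi_n(v)-c_n\to2\kappa\cos2\pi v
$$
locally uniformly, for some constants $c_n$ and $\kappa\neq0$. Then $c_n$ is bounded, and each of its accumulation points $c$ satisfies the conclusion of Lemma \ref{lem:model}.
\end{thm}

\begin{proof}
Since $i(\alpha,\beta)=0$, every closed geodesic of $q_\beta$ homotopic to $\alpha$ is horizontal. It must also pass through a zero, because regular closed horizontal trajectories are homotopic to components of $\beta$.

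Suppose that $c_n\to\infty$ along a subsequence. Then $\psi_n/c_n\to1$ uniformly on $A_1$. A primitive of $\sqrt{\psi_n/c_n}$ is close to the identity, so it maps $A_{1/2}$ onto a part of a flat cylinder that contains a closed geodesic. This gives a regular closed geodesic homotopic to $\alpha$, a contradiction.

We may thus assume that $c_n\to c$, so that $\psi_n\to\psi=c+2\kappa\cos2\pi v$. We must show that $\psi$ has real periods. Take any $R$ so large that
$$
|\psi|^{1/2}>1+\int_0^1|\psi(t)|^{1/2}\,dt\qquad\text{wherever }|\im v|\geq R-1.
$$
For large $n$, the function $\psi_n$ has exactly two zeros in $A_R$, counted with multiplicity.

A core curve of $A_R$ that touches the boundary has Euclidean length at least $1$ in the region $|\im v|\geq R-1$. For large $n$ it is therefore longer than the real circle in the metric $|\psi_n|^{1/2}|dv|$. So a shortest core curve of $A_R$ lies in the interior and is a closed geodesic of $Z_n$. It consists of horizontal saddle connections, and its image contains a simple core curve $\sigma$.

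On each side of $\sigma$ some angle exceeds $\pi$, for otherwise the nearby trajectories on that side would be regular, closed and homotopic to $\alpha$. At a simple zero the two angles are $\pi$ and $2\pi$. Hence $\sigma$ passes through two simple zeros or a double zero. In either case, it contains all the zeros of $\psi_n$ in $A_R$.

Consider a path in $A_R$ joining zeros of $\psi_n$. After a small perturbation, $\sigma$ cuts it into finitely many subpaths, each lying on one side of $\sigma$ with endpoints on $\sigma$. As neither side contains a zero in its interior, the integral of $\sqrt{\psi_n}\,dv$ along a subpath equals its integral along a path in $\sigma$, which is real. So $\psi_n$ has real periods on $A_R$.

Any path joining zeros of $\psi$ lies in such an $A_R$. Moving its ends slightly makes it join zeros of $\psi_n$, and the integrals converge. Thus $\psi$ has real periods.
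\end{proof}

\section{The examples}\label{sec:examples}

\subsection{A necklace of pillowcases}

Let $\Pi$ be the quotient of $\CC$ by the maps $\omega\mapsto\pm\omega+2\ZZ+2i\ZZ$, punctured at the four corners $0,1,i,1+i$. Near a corner $p$ we use the coordinate $z=16(\omega-p)^2$. The four discs $|z|<2$ are disjoint. With $z=e^{2\pi iu}$ we have
\begin{equation}\label{eq:corner}
d\omega^2=-\kappa_0\,e^{2\pi iu}\,du^2,\qquad\kappa_0=\pi^2/16.
\end{equation}

Let $Y$ be the union of $g-1$ copies of $\Pi$, ordered cyclically. Let $\beta_1$ be the sum of their horizontal curves $\im\omega=1/2$ and $\beta_2$ the sum of their vertical curves $\re\omega=1/2$. Fix a smooth Beltrami differential $\nu$ on $\Pi$, supported outside the four discs, with $\int\nu\,d\omega^2\neq0$. For small $s\in\CC^{g-1}$, let $Y_s$ be obtained by deforming the $m$--th copy by $s_m\nu$.

Pair the corners $1$ and $1+i$ of each copy with the corners $0$ and $i$ of the next, respectively. There are $2g-2$ pairs. For the $j$--th pair, with coordinates $z$ and $z'$ in that order, remove the unit discs and insert a neck with parameter $\zeta_j=x_j+iy_j$. Attach it by $z=e^{2\pi iu}$ at the bottom and $z'=e^{2\pi i(\zeta_j-u)}$ at the top. The result is a closed surface $Z(s,\zeta)$ of genus $g$, which we mark as in Section \ref{sec:necks}. Let $\alpha_j$ be the core of the $j$--th neck and let $a_j(\lambda)$ be the corresponding mean.

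This is the usual plumbing $zz'=e^{2\pi i\zeta_j}$. The parameters $s$ and $e^{2\pi i\zeta_j}$ are local coordinates, near the nodal surface, on the partial completion of $\teich(S)$ modulo the twists about the $\alpha_j$ \cite{Wolpert,EM,HK}. Hence $(s,\zeta)\mapsto Z(s,\zeta)$ is an open embedding into $\teich(S)$ on the set where $|s|$ is small and all the $y_j$ are large.

Put $P(s,\zeta)=\el(\beta_1,Z(s,\zeta))+\el(\beta_2,Z(s,\zeta))$.

\begin{lem}\label{lem:limit}
As all the $y_j$ tend to infinity, $P(s,\zeta)$ converges uniformly for small $s$ to a continuous function $W(s)$ with $W(s)>W(0)$ for $s\neq0$. If moreover $s\to0$, then $q_{\beta_1}\to d\omega^2$ and $q_{\beta_2}\to-d\omega^2$ locally uniformly on $Y$.
\end{lem}

\begin{proof}
The components of $Y_s$ are pillowcases with lattices $2\ZZ+2\tau_m\ZZ$, where $\tau_m=i$ only if $s_m=0$. On such a pillowcase, the two curves have extremal lengths $2/\im\tau_m$ and $2|\tau_m|^2/\im\tau_m$. Their sum is at least $4$, with equality only at $\tau_m=i$. Let $W(s)$ be the total over all components. If $s_n\to s$ and all the moduli of the necks tend to infinity, then $Z(s_n,\zeta_n)$ converges conformally to $Y_s$. Theorem \ref{thm:FBR} gives the first claim.

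Suppose that $s_n\to0$. The areas of the differentials $q_{\beta_1}$ tend to $2(g-1)$, so a subsequence converges locally uniformly to an integrable holomorphic quadratic differential on $Y$. On the $m$--th copy it has the form $t_m\,d\omega^2$, and $\sum|t_m|\leq g-1$ by Fatou's lemma. The vertical curve of that copy has length $2$ and intersection number $2$ with $\beta_1$. In the limit this gives $|\re\sqrt{t_m}|\geq1$. Therefore $t_m=1$ for all $m$. For $\beta_2$, the horizontal curves give $|\im\sqrt{t_m}|\geq1$ and so $t_m=-1$.
\end{proof}

\subsection{Curves that avoid the necks}

We now find how $P$ depends on a single neck.

\begin{lem}\label{lem:heavy}
There are positive constants $\rho$, $y_*$ and $h_0<h_1<h_2$ such that on the region where $|s|\leq\rho$ and every $y_j\geq y_*$, we can write for each $j$
$$
P=P_j+e^{-\pi y_j}H_j,
$$
where $P_j$ does not depend on $\zeta_j$ and
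$$
H_j\geq h_0\ \text{ everywhere},\qquad H_j\leq h_1\ \text{ if }x_j\in\ZZ+\tfrac12,\qquad H_j\geq h_2\ \text{ if }x_j\in\ZZ.
$$
\end{lem}

\begin{proof}
Consider any sequence along which $s\to0$, all the moduli tend to infinity, and $x_j$ converges modulo $2$ to some $x$. Let $\beta$ be $\beta_1$ or $\beta_2$, and expand $q_\beta=\varphi(u)\,du^2$ on the $j$--th neck as
$$
\varphi(u)=a_j(\beta)+\sum_{k\geq1}\Big(p_k\,e^{2\pi iku}+p_k'\,e^{2\pi ik(\zeta_j-u)}\Big).
$$
The coefficients $p_k$ and $p_k'$ are Fourier coefficients on the two boundary circles. By Lemma \ref{lem:limit} and \eqref{eq:corner}, they are uniformly bounded, and $p_1$ and $p_1'$ both tend to $\mp\kappa_0$. The upper sign is for $\beta_1$ and the lower one for $\beta_2$. Setting $u=\zeta_j/2+v$, we get
$$
e^{\pi y_j}\varphi-e^{\pi y_j}a_j(\beta)\longrightarrow\mp2\kappa_0e^{\pi ix}\cos2\pi v
$$
locally uniformly in $v$. Theorem \ref{thm:neck} applies with $\kappa=\mp\kappa_0e^{\pi ix}$, which is real exactly when $x\in\ZZ$. So $e^{\pi y_j}a_j(\beta)$ is bounded, and every accumulation point of
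$$
G_j=\frac1\pi\,e^{\pi y_j}\re\big(a_j(\beta_1)+a_j(\beta_2)\big)
$$
is positive. It equals $4\kappa_0/\pi$ if $x\in\ZZ$ and is smaller otherwise.

The sequence was arbitrary. By a diagonal argument, the accumulation points form a compact subset of $(0,\infty)$. Those obtained with $x_j\in\ZZ+\frac12$ form a compact subset of $(0,4\kappa_0/\pi)$. We can thus choose the constants so that, on the stated region, $G_j$ satisfies the three inequalities required of $H_j$ and $|a_j(\beta)|\leq Ce^{-\pi y_j}$.

By Lemma \ref{lem:derivative}, we have $\partial_{y_j}P=-\pi e^{-\pi y_j}G_j$ and $|\partial_{x_j}P|\leq Ce^{-\pi y_j}$. So $P$ has a limit $P_j$ as $y_j\to\infty$ with the other variables fixed, and this limit does not depend on $x_j$. Integrating,
$$
e^{\pi y_j}(P-P_j)=\int_0^\infty\pi e^{-\pi t}\,G_j(x_j+iy_j+it)\,dt.
$$
This is an average of values of $G_j$ with the same $x_j$, so it satisfies the same inequalities.
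\end{proof}

We shrink $\rho$ and increase $y_*$ so that this region lies inside the plumbing chart and Lemma \ref{lem:limit} applies on it.

\subsection{Curves that cross the necks}

In $\Pi$ minus the four unit discs, fix two disjoint arcs with endpoints at the points $z=-1$. One joins the circles around $0$ and $1$, and the other joins the circles around $i$ and $1+i$. The copies of these arcs, together with the segments from $\frac12$ to $\frac12+\zeta_j$ in the necks, form two disjoint simple closed curves. Let $\gamma$ be their sum. Then $i(\gamma,\alpha_j)=1$ for every $j$.

\begin{lem}\label{lem:light}
There is a constant $C$ with the following property. Let $0<b\leq1$ and $T\geq2y_*+1$. Suppose that $|s|\leq\rho$, and that $|x_j|\leq bT$ and $T/2\leq y_j\leq2T$ for all $j$. Then
$$
\el(\gamma,Z(s,\zeta))\leq CT\qquad\text{and}\qquad|a_j(\gamma)+1|\leq C(b+T^{-1/2}).
$$
\end{lem}

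\begin{proof}
Take a thin neighbourhood of each arc together with its two circles, and slit it radially from the two points $z=1$. This gives a quadrilateral whose ends are the two circles cut open. These quadrilaterals and the parallelograms with vertices $0,1,1+\zeta_j,\zeta_j$ fit together into two disjoint annuli around the components of $\gamma$.

On the $j$--th parallelogram put $F=\re u-(x_j/y_j)\im u$. Its values on the two ends do not depend on $\zeta$. We can therefore extend $F$ over the quadrilaterals by fixed Lipschitz functions, equal to $0$ on one side and $1$ on the other. Computing its Dirichlet integral gives
\begin{equation}\label{eq:upper}
\el(\gamma,Z(s,\zeta))\leq\sum_jy_j+D,\qquad D=C+\sum_j\frac{x_j^2}{y_j}\leq C(1+b^2T).
\end{equation}
This proves the first bound.

On the necks write $q_\gamma=(U+iV)^2du^2$, with $U$ and $V$ real and defined up to a common sign. Along every horizontal circle we have $\int|V|\geq i(\gamma,\alpha_j)=1$. By the Cauchy--Schwarz inequality, $\int_{N_{\zeta_j}}V^2\geq y_j$ for every $j$. The area of $q_\gamma$ is bounded by \eqref{eq:upper}, so
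$$
\int_{N_{\zeta_j}}U^2\leq D\qquad\text{and}\qquad y_j\leq\int_{N_{\zeta_j}}V^2\leq y_j+D.
$$
Since $y_j\,a_j(\gamma)=\int_{N_{\zeta_j}}(U^2-V^2+2iUV)$, we obtain
$$
y_j\,|a_j(\gamma)+1|\leq2D+2\sqrt{D(y_j+D)},
$$
and the second bound follows.
\end{proof}

\subsection{Trapping the twists}

It remains to weigh the two estimates against each other.

\begin{proof}[Proof of Theorem \ref{thm:wells}]
For $h>0$, let
$$
\mathfrak m(h)=\min_{\eta\in\RR}\big(he^{-\pi\eta}+\eta\big)=\frac{1+\log\pi h}{\pi}.
$$
Define $\Delta>0$ by $3\Delta=\mathfrak m(h_2)-\mathfrak m(h_1)$, and let $\eta_1$ be the point where the minimum for $h_1$ is attained. Choose $K>|\eta_1|$ so large that
\begin{equation}\label{eq:K}
K\geq\mathfrak m(h_2)\qquad\text{and}\qquad h_0e^{\pi K}-K\geq\mathfrak m(h_2).
\end{equation}
Next choose $b\in(0,1]$ so that $C(b+T^{-1/2})(K+1)\leq\Delta$ for all large $T$, where $C$ is the constant of Lemma \ref{lem:light}.

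Put $\eps=e^{-\pi T}$. For each $k\in\{0,\dots,\lfloor bT\rfloor-1\}^{2g-2}$, consider the box
$$
B_k=\big\{|s|\leq\rho,\ \ k_j\leq x_j\leq k_j+1\ \text{ and }\ |y_j-T|\leq K\ \text{ for all }j\big\}.
$$
For large $T$ these boxes lie in the plumbing chart, so we regard them as compact subsets of $\teich(S)$ with disjoint interiors. We claim that each is a well of depth $\Delta\eps$ for $\Phi_T=P+\eps\el(\gamma,\cdot)$. Take a point of $\partial B_k$. There are two cases.

Suppose first that $|s|=\rho$. By Lemmas \ref{lem:limit} and \ref{lem:light}, $\Phi_T$ converges to $W(s)$ uniformly on all the boxes as $T\to\infty$. Replacing $s$ by $0$ thus lowers $\Phi_T$ by an amount bounded away from zero, which exceeds $\Delta\eps$ for large $T$.

Otherwise some $\zeta_j$ lies on the boundary of its rectangle. Freeze all the other variables and write $y_j=T+\eta$. By Lemmas \ref{lem:derivative} and \ref{lem:light} and the choice of $b$, the function $\el(\gamma,\cdot)-\eta$ is within $\Delta$ of a constant on the rectangle. By Lemma \ref{lem:heavy}, it follows that $\Phi_T/\eps$ is within $\Delta$ of a constant plus
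$$
\Psi=H_je^{-\pi\eta}+\eta.
$$
On the vertical sides $x_j$ is an integer, so $H_j\geq h_2$ and $\Psi\geq\mathfrak m(h_2)$. On the horizontal sides the same lower bound holds by \eqref{eq:K}. At the point where $x_j=k_j+\frac12$ and $\eta=\eta_1$, we have $\Psi\leq\mathfrak m(h_1)$. Moving $\zeta_j$ to that point lowers $\Phi_T/\eps$ by at least $3\Delta-2\Delta=\Delta$. This proves the claim.

The convergence to $W$ also shows that $\Phi_T\leq C$ on the boxes. Finally, let $Z_0$ be the surface with $s=0$ and all $\zeta_j=i$. The marking from $Z_0$ to $Z(s,\zeta)$ has bounded dilatation outside the necks. On the $j$--th neck its dilatation is at most $(1+x_j^2+y_j^2)/y_j\leq CT$. Hence $e^{2d(\cdot,Z_0)}\leq CT$ on the boxes.
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:maximal} now follow, as shown in Section \ref{sec:wells}.

\end{document}
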